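\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The Sharp Estimate for Range's Kernel}\smallskip

{\LARGE on Weakly Pseudoconvex Domains}

\vspace{0.4in}

\textbf{ABSTRACT}
\end{center}

\textit{We give a short proof of Range's estimate for $\db$ of his Cauchy-type integral on a bounded pseudoconvex domain with $C^3$ boundary. The numerator of the kernel is a determinant, and Hadamard's bound for it cancels against the measure of the sublevel sets of the denominator. The argument works for every defining function. It also reaches the endpoint exponent $2/3$, which is shown to be optimal.}

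\section{Introduction}

On a strictly pseudoconvex domain, the Levi polynomial leads to the holomorphic reproducing kernels of Henkin and Ramirez (see [Ra86]). Once the Levi form is allowed to degenerate, holomorphic support functions may fail to exist, as Kohn and Nirenberg discovered [KoNi73]. R. M. Range [Ra13] got around this obstacle by adding the term $K|\zeta-z|^3$ to the Levi polynomial. The resulting Cauchy-Fantappi\'e operator $T^S$ is defined on every smoothly bounded pseudoconvex domain $D$. Its values need not be holomorphic, but the main theorem of [Ra13] (Theorem 9 there) states that
\begin{equation}\label{range}
|\db_zT^Sf(z)|\le C_\delta\,|f|_0\,\dist(z,bD)^{\delta-1}\qquad\text{for every }\delta<2/3,
\end{equation}
where $|f|_0=\sup_{bD}|f|$. In [Ra15] the same proof was extended to forms and used for a pointwise estimate in the $\db$-Neumann problem.

That proof, the only one we know of, starts from a special defining function furnished by a bounded plurisubharmonic exhaustion. It expands the kernel in a moving frame, sorts the terms by the number of Levi eigenvalues they contain, and bounds each type by an iterated singular integral. An auxiliary exponent is needed to make these integrals converge, and it costs the endpoint.

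In this paper we estimate the kernel in one piece. Let $\Phi$ be Range's support function, let $\lambda_1,\dots,\lambda_{n-1}$ be the Levi eigenvalues at a boundary point nearest to $z$, and put
\[
\Delta(t)=\prod_{j=1}^{n-1}(\lambda_j+t^{1/3}).
\]
We shall prove two facts near the singularity.\smallskip

a) \emph{The part of $bD$ where $|\Phi|\le t$ has measure $\lesssim t^n/\Delta(t)$.}

b) \emph{Where $|\Phi|=t$, the $\overline z$-derivatives of the kernel are $\lesssim t^{-1/3}\Delta(t)/t^n$.}\smallskip

\noindent The eigenvalues cancel in the product, and a geometric series gives (\ref{range}) with $\delta=2/3$.

The kernel, the diagonalization of the Levi form at a single point, and the absorption argument in Proposition 1 are due to Range. No result of [Ra13] is assumed, however. Summing over dyadic shells, with the numerator balanced against the volume of a polydisc, is a familiar method on convex domains of finite type [DFF99], where the polydiscs are those of McNeal [Mc94]. A similar balance appears in Hansson's work on complex ellipsoids [Ha99]. What we add is that for Range's kernel the single quantity $\Delta(t)$ governs both sides, with no convexity or type condition.

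\section{The support function}

Let $D\subset\subset\mathbb C^n$, $n\ge2$, be pseudoconvex with $C^3$ boundary, and let $r$ be \emph{any} $C^3$ defining function. Write $d(z)=\dist(z,bD)$, and let $\sigma$ be surface measure on $bD$. We use $r$ only on a small neighborhood of $bD$, where its $C^3$ norm is bounded, $|\nabla r|$ is bounded below, and $|r|$ is comparable to $d$. Subscripts on $r$ denote derivatives, and throughout
\[
w=\zeta-z .
\]
The Levi polynomial and the support function are
\[
F(\zeta,z)=\sum_jr_j(\zeta)w_j-\frac12\sum_{j,k}r_{jk}(\zeta)w_jw_k,\qquad
\Phi=F-r(\zeta)+K|w|^3 .
\]
With $\mathcal L(\zeta;w)=\sum r_{j\bar k}(\zeta)w_j\overline{w_k}$, Taylor's formula reads
\begin{equation}\label{taylor}
2\re\Phi=-r(\zeta)-r(z)+\mathcal L(\zeta;w)+2K|w|^3+O(|w|^3).
\end{equation}
Implied constants never depend on $\zeta$, $z$, $t$ or $f$. Through the proof of Proposition 1 they depend only on $r$. After that they may also depend on $K$ and on the cutoff chosen in section 4.

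Given $z\in\overline D$ near $bD$, choose $p\in bD$ with $|z-p|=d(z)$. Then
\begin{equation}\label{near}
|\zeta-p|\le|w|+d(z),\qquad\text{and}\qquad|\zeta-p|\le2|w|\ \text{ if }\zeta\in bD .
\end{equation}
A unitary change of coordinates, applied to both $\zeta$ and $z$, preserves $F$ and $\Phi$. We choose it so that
\begin{equation}\label{coord}
\partial r(p)=a\,d\zeta_n\ \text{ with }a>0,\qquad r_{j\bar k}(p)=\lambda_j\delta_{jk}\ \text{ for }j,k<n .
\end{equation}
The numbers $a$, $1/a$ and $\lambda_j$ are bounded independently of $p$, and $\lambda_j\ge0$ by pseudoconvexity. All estimates below are made in these coordinates. We set $Q(w)=\sum_{j<n}\lambda_j|w_j|^2$ and define $\Delta(t)$ as in the introduction.

\section{Estimates for the support function}

\begin{proposition}
There are $K_0,\varepsilon_0>0$ such that, if $K\ge K_0$ and $\zeta,z\in\overline D$ satisfy $d(z)<\varepsilon_0$ and $|w|<\varepsilon_0$, then
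\begin{equation}\label{lower}
2\re\Phi+\tfrac12|\Phi|\ \ge\ \tfrac12|r(\zeta)|+\tfrac12|r(z)|+Q(w)+K|w|^3 .
\end{equation}
In particular, $\frac52|\Phi|$ is at least the right side.
\end{proposition}

\textit{Proof.} By (\ref{near}), the first and second derivatives of $r$ at $\zeta$ differ from those at $p$ by $O(|w|+|r(z)|)$. Hence
\begin{align*}
aw_n&=F+O(|w|^2+|w|\,|r(z)|),\\
\mathcal L(\zeta;w)&=Q(w)+O(|w|\,|w_n|+|w|^3+|w|^2|r(z)|).
\end{align*}
Substituting into (\ref{taylor}), we find a constant $A$, independent of $K$, with
\[
2\re\Phi\ge|r(\zeta)|+|r(z)|+Q(w)+(2K-A)|w|^3-A|w|\,(|F|+|r(z)|).
\]
Now take $K_0=2A$ and $\varepsilon_0\le1/(2A)$, and use $|F|\le|\Phi|+|r(\zeta)|+K|w|^3$. $\blacksquare$\medskip

We fix $K\ge K_0$. The next lemma is statement a).

\begin{lemma}
If $\varepsilon_0$ is small enough, then for all $z\in\overline D$ with $d(z)<\varepsilon_0$ and all $t>0$, the set $E_t=\{\zeta\in bD:|w|<\varepsilon_0,\ |\Phi|\le t\}$ satisfies
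\[
\sigma(E_t)\lesssim t^n/\Delta(t).
\]
\end{lemma}

\textit{Proof.} On $E_t$, (\ref{lower}) gives $|w|^3\lesssim t$ and $Q(w)\lesssim t$. Therefore
\[
|F|\lesssim t\qquad\text{and}\qquad(\lambda_j+t^{1/3})|w_j|^2\lesssim t\quad(j<n).
\]
So $\zeta'=(\zeta_1,\dots,\zeta_{n-1})$ is confined to a polydisc of volume $\lesssim t^{n-1}/\Delta(t)$.

On the ball $B(z,\varepsilon_0)$ we have $d_\zeta F=a\,d\zeta_n+O(\varepsilon_0)$. For small $\varepsilon_0$, two points $\zeta,\zeta^*$ of this ball with the same first $n-1$ coordinates thus satisfy
\[
|F(\zeta,z)-F(\zeta^*,z)|\ge\tfrac a2\,|\zeta_n-\zeta_n^*|.
\]
Hence the slice of $E_t$ over each $\zeta'$ has diameter $\lesssim t$. Finally, $dr(p)=2a\,d\re\zeta_n$, so for small $\varepsilon_0$ the part of $bD$ in this ball is a graph of uniformly bounded slope over the variables $(\zeta',\im\zeta_n)$. Fubini's theorem gives the result. $\blacksquare$

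\section{The generating form and its kernel}

We recall the kernel of [Ra13]. Let $g=\sum g_j\,d\zeta_j$, where
\[
g_j=r_j(\zeta)-\frac12\sum_kr_{jk}(\zeta)w_k+K|w|\,\overline{w_j}.
\]
This form is also invariant under unitary changes of coordinates, and $\sum g_jw_j=\Phi$ for $\zeta\in bD$. Fix $0<\varepsilon\le\varepsilon_0$ and a smooth cutoff $\chi=\chi(|w|)$ with values in $[0,1]$, equal to $1$ for $|w|\le\varepsilon/2$ and to $0$ for $|w|\ge3\varepsilon/4$. For $\zeta\in bD$ and $z\in\overline D$ put
\[
s=\chi g+(1-\chi)\sum_j\overline{w_j}\,d\zeta_j,\qquad S=\chi\Phi+(1-\chi)|w|^2 .
\]
If $0<|w|<\varepsilon$, then (\ref{lower}) shows that $\Phi\notin(-\infty,0]$. Consequently $S\ne0$ whenever $\zeta\ne z$. The Cauchy-Fantappi\'e kernel of the generating form $W^S=s/S$, and its operator, are
\[
\Omega_0(W^S)=\frac{s\wedge(\db_\zeta s)^{n-1}}{(2\pi i)^nS^n},\qquad
T^Sf(z)=\int_{bD}f\,\Omega_0(W^S).
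\]
We write the pull-back of $\Omega_0(W^S)$ to $bD$ as $H(\zeta,z)\,d\sigma(\zeta)$. The function $H$ and all its $z$-derivatives are continuous on $bD\times\overline D$ off the diagonal.

Near the diagonal, $H$ is given by a bordered determinant of the classical kind. For $0<|w|<\varepsilon/2$,
\begin{equation}\label{det}
H=c_n\,\frac{\det M}{|\nabla r(\zeta)|\,\Phi^n},\qquad
M=\begin{pmatrix}0&r_{\bar k}(\zeta)\\[2pt] g_j&\partial g_j/\partial\overline{\zeta_k}\end{pmatrix}_{1\le j,k\le n},
\end{equation}
where $M$ has size $(n+1)\times(n+1)$ and $c_n\neq0$ depends only on $n$. Indeed, for reasons of type,
\[
H\,|\nabla r|\,dV=dr\wedge\Omega_0(W^S)=(2\pi i\,\Phi)^{-n}\,\db r\wedge g\wedge(\db_\zeta g)^{n-1}
\]
at points of $bD$. The last wedge product is a dimensional constant times $\sum g_jr_{\bar k}G^{jk}\,dV$, where the $G^{jk}$ are the cofactors of $(\partial g_j/\partial\overline{\zeta_k})$. This sum equals $-\det M$.

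\section{Regularity of the integral operator}

\begin{theorem}
There is a constant $C$ such that, for every $f\in C(bD)$, the function $T^Sf$ belongs to $C^\infty(D)$ and
\[
|\db_zT^Sf(z)|\le C\,|f|_0\,\dist(z,bD)^{-1/3}\qquad\text{for }z\in D .
\]
Since $D$ is bounded, (\ref{range}) follows for every $\delta\le2/3$.
\end{theorem}

We first prove statement b).

\begin{lemma}
Let $\zeta\in bD$ and $z\in\overline D$ satisfy $0<|w|<\varepsilon/2$, and put $t=|\Phi(\zeta,z)|$. Then
\[
|H|\lesssim\Delta(t)\,t^{-n}\qquad\text{and}\qquad|\db_zH|\lesssim\Delta(t)\,t^{-n-1/3}.
\]
\end{lemma}

\textit{Proof.} Put $\rho=t^{1/3}$, so that $|w|\lesssim\rho\lesssim1$ by (\ref{lower}). The definition of $g$ and (\ref{near}) give
\[
g_j=r_j(p)+O(\rho),\qquad\partial g_j/\partial\overline{\zeta_k}=r_{j\bar k}(p)+O(\rho).
\]
Let $M_0,\dots,M_n$ be the rows of $M$, let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$, and let $b_j=r_{j\bar n}(p)$. By (\ref{coord}),
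\[
M_0=(0,\ ae_n)+O(\rho),\qquad M_j=(0,\ \lambda_je_j+b_je_n)+O(\rho)\quad(1\le j<n).
\]
For $1\le j<n$, subtract $(b_j/a)M_0$ from $M_j$. The determinant is unchanged, and the new row has length $\lesssim\lambda_j+\rho$. The rows $M_0$ and $M_n$ have length $\lesssim1$. By Hadamard's inequality,
\[
|\det M|\lesssim\Delta(t).
\]

Now differentiate the determinant in $z$, row by row, keeping the coordinates and the multipliers $b_j/a$ fixed. Every entry has bounded first derivatives in $z$, because the second derivatives of $|w|\,\overline{w_j}$ are homogeneous of degree $0$ and hence bounded. In each resulting term, one of the row bounds above, all of which are $\gtrsim\rho$, is thus replaced by a constant. Therefore
\[
|\db_z\det M|\lesssim\Delta(t)/\rho .
\]
Since $F$ is holomorphic in $z$, we also have $|\db_z\Phi|\lesssim|w|^2\lesssim t/\rho$. Both claims now follow from (\ref{det}). $\blacksquare$\medskip

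\textit{Proof of the theorem.} For $z\in D$ we may differentiate under the integral sign any number of times. So $T^Sf\in C^\infty(D)$, and it suffices to show that
\[
\int_{bD}|\db_zH|\,d\sigma\lesssim d(z)^{-1/3}.
\]
By compactness, the region $|w|\ge\varepsilon/2$ contributes $O(1)$. On the remaining region, (\ref{lower}) gives $|\Phi|\ge c\,d(z)$ with a fixed $c>0$. That region is therefore covered by the shells
\[
\{\zeta\in bD:|w|<\varepsilon/2,\ t/2<|\Phi|\le t\},\qquad t=2^mc\,d(z),\quad m=0,1,2,\dots
\]
Since $\Delta$ is increasing, Lemmas 2 and 4 bound the integral over such a shell by a constant times
\[
\frac{\Delta(t)}{t^{n+1/3}}\cdot\frac{t^n}{\Delta(t)}=t^{-1/3}.
\]
The sum over $m$ is $\lesssim d(z)^{-1/3}$. $\blacksquare$

\section{Concluding remarks}

The proof is complete, and the following remarks are not needed for it.\medskip

\textbf{The other estimates of [Ra13].} Let $\pi_\zeta$ be the orthogonal projection onto $\{v:\sum r_j(\zeta)v_j=0\}$. Then $\mathcal L(\zeta;\pi_\zeta w)=Q(w)+O(|w|^2|\zeta-p|)$, and $\im F=\im\Phi$. Under the hypotheses of Proposition 1, (\ref{near}) and (\ref{lower}) therefore give
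\[
|\Phi|\gtrsim|\im F|+|r(\zeta)|+|r(z)|+|\mathcal L(\zeta;\pi_\zeta w)|+K|w|^3 .
\]
This is [Ra13, Theorem 3], now for an arbitrary defining function.

Next, for $\alpha>0$, Lemmas 2 and 4 bound the integral of $|w|^\alpha|H|$ over the shell $t/2<|\Phi|\le t$ by a constant times $t^{\alpha/3}$. Summing over dyadic $t\lesssim1$ shows that $\int_{bD}|w|^\alpha|H|\,d\sigma$ is bounded uniformly in $z\in\overline D$. This is [Ra13, Proposition 11].\medskip

\textbf{The exponent $2/3$ is optimal.} Take a smoothly bounded convex domain with $r=2\re z_n$ near $0$. For $\zeta\in bD$ and $z$ near $0$ we have $g_j=\delta_{jn}+K|w|\overline{w_j}$. Up to sign, $\det M$ is the determinant with columns $\partial g/\partial\overline{\zeta_1},\dots,\partial g/\partial\overline{\zeta_{n-1}},g$. This matrix is a rank one perturbation of $\mathrm{diag}(K|w|,\dots,K|w|,1)$, and one finds
\[
H=c\,\frac{|w|^{n-1}}{(w_n+K|w|^3)^n}\left(1+\frac{|w'|^2}{2|w|^2}+K|w|\,\overline{w_n}\right),\qquad c\ne0 .
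\]
Let $z=(0,-\tau)$ with $\tau>0$ small, so that $d(z)=\tau$. Write $\zeta=(\tau^{1/3}u,\,i\tau y)$ with $1\le|u|\le2$ and $|y|\le1$. Then $d\sigma=\tau^{(2n+1)/3}\,dV(u)\,dy$. As $\tau\to0$,
\[
\tau^{(2n+1)/3}H\longrightarrow h(u,y)=\frac{3c}2\,\frac{|u|^{n-1}}{(1+iy+K|u|^3)^n},
\]
uniformly on this set, together with the first derivatives in $u$. Since $H$ depends only on $w$, we have $\partial H/\partial\overline{z_1}=-\tau^{-1/3}\partial H/\partial\overline{u_1}$. Hence
\[
\liminf_{\tau\to0}\ \tau^{1/3}\int_{bD}\left|\frac{\partial H}{\partial\overline{z_1}}\right|d\sigma\ \ge\ \int_{1\le|u|\le2,\ |y|\le1}\left|\frac{\partial h}{\partial\overline{u_1}}\right|dV(u)\,dy>0 .
\]
The integral over $bD$ is the norm of the functional $f\mapsto\partial T^Sf/\partial\overline{z_1}(z)$ on $C(bD)$. So in this example (\ref{range}) fails for every $\delta>2/3$.

\section*{References}

\begin{description}
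\item[DFF99] Diederich, K., Fischer, B., and Fornaess, J. E.: H\"older estimates on convex domains of finite type. \textit{Math. Z.} \textbf{232} (1999), 43--61.

\item[Ha99] Hansson, T.: On Hardy spaces in complex ellipsoids. \textit{Ann. Inst. Fourier} \textbf{49} (1999), 1477--1501.

\item[KoNi73] Kohn, J. J., and Nirenberg, L.: A pseudoconvex domain not admitting a holomorphic support function. \textit{Math. Ann.} \textbf{201} (1973), 265--268.

\item[Mc94] McNeal, J. D.: Estimates on the Bergman kernels of convex domains. \textit{Adv. Math.} \textbf{109} (1994), 108--139.

\item[Ra86] Range, R. M.: \textit{Holomorphic Functions and Integral Representations in Several Complex Variables.} Springer, New York, 1986.

\item[Ra13] Range, R. M.: An integral kernel for weakly pseudoconvex domains. \textit{Math. Ann.} \textbf{356} (2013), 793--808. Statement numbers refer to arXiv:1202.0251.

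\item[Ra15] Range, R. M.: A pointwise a-priori estimate for the $\db$-Neumann problem on weakly pseudoconvex domains. \textit{Pacific J. Math.} \textbf{275} (2015), 409--432.
\end{description}

\end{document}
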